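\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\subword}{\preccurlyeq}
\newcommand{\supword}{\succcurlyeq}
\newcommand{\upc}{{\uparrow}}
\newcommand{\Pre}{\mathtt{Pre}}
\newcommand{\pr}{\mathtt{pr}}
\newcommand{\rea}{\mathtt{rea}}
\newcommand{\wri}{\mathtt{wri}}
\newcommand{\EX}{\mathsf{EX}\,}
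\newcommand{\EF}{\mathsf{EF}\,}
\newcommand{\EG}{\mathsf{EG}\,}
\newcommand{\EU}[2]{\mathsf{E}[#1\mathbin{\mathsf{U}}#2]}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\test}[1]{\langle #1\rangle}
\newcommand{\hash}{\texttt{\#}}
\newcommand{\dol}{\texttt{\$}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\entry}{\mathit{in}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\code}{\mathtt{code}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AEXP}{\mathsf{AEXP}(\mathrm{poly})}
\newcommand{\topic}[1]{\medskip\noindent\emph{#1}}

\title{On branching-time properties\\ of flat lossy channel machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CTL model checking is undecidable for flat lossy channel machines,
already for a fixed formula, one channel, and a control graph with a
single cycle. With reliable channels, flat machines have a decidable
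CTL$^*$ model-checking problem. We prove both facts and determine the
complexity of the lossy case when $\mathsf{EG}$ is left out. The
$\mathsf{EF}$ fragment is complete for alternating exponential time
with polynomially many alternations. Each level of nesting of
``until'' costs one application of the Ackermann function, and with
unbounded nesting the problem is $\FF_{\omega+1}$-complete.
\end{abstract}

\section{Introduction}

\noindent\emph{Lossy channel machines} (LCMs) are finite automata
equipped with a FIFO queue from which messages may vanish. A reliable
queue gives the power of Turing machines, and it is the losses that
make reachability and termination decidable~\cite{AJ96a,Fin94}. The
model remains hard to analyse: reachability is
$\FF_{\omega^\omega}$-complete~\cite{CS08,SS11}, while LTL and CTL model
checking are undecidable~\cite{AJ96b}.

\topic{Flat LCMs.}
A standard remedy is to consider \emph{flat} machines, in which every
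location lies on at most one cycle. For counter systems this
restriction makes all of CTL$^*$ decidable~\cite{DFGD10,DDS18}. For
flat LCMs, Schnoebelen~\cite{Sch21} proved that reachability and
several liveness problems are $\NP$-complete, and proposed temporal
logic model checking as the next problem to study.

He also raised a broader question. Do losses make flat machines easier
to verify, as they do for unrestricted machines? Or do they make them
harder, by acting as loops that the control graph does not show?
Reachability cannot tell, because it is $\NP$-complete for flat
reliable machines too~\cite{EGM12,FP20}.

\topic{Our contribution.}
We show that flatness reverses the effect of losses. Model checking
CTL is undecidable for LCMs with a single cycle, whereas CTL$^*$ is
decidable for all flat reliable machines. We also classify the
fragments that lie between reachability and full CTL:
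\begin{center}
\begin{tabular}{ll}
\hline
Property & Flat LCMs\\
\hline
reachability & $\NP$-complete~\cite{Sch21}\\
$\mathsf{EX}$, $\mathsf{EF}$ & $\AEXP$-complete\\
$\mathsf{EX}$, $\mathsf{EF}$, and $d\geq 1$ levels of $\mathsf{EU}$
  & $\FF_\omega^d$-complete ($d$-fold Ackermann)\\
$\mathsf{EX}$, $\mathsf{EF}$, $\mathsf{EU}$ & $\FF_{\omega+1}$-complete\\
CTL & undecidable\\
\hline
\end{tabular}
\end{center}

The proofs have three ingredients. First, a cycle can write a word
that lists all the rules of some non-flat machine. The losses then
choose a rule, and a temporal formula checks the choice. This
simulates any number $N$ of lossy counters, provided that the formula
can count up to $N$.

Second, an until formula that uses $N$ such counters can count up to an
Ackermannian function of $N$. The next until can therefore use that many
counters, and so on.

Third, nothing stronger than counters can be simulated in this way. We
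show that every run can be thinned, without changing the outcome of any
short subword test, until the channel holds only boundedly many
messages that will never be read. In a flat machine the remaining
messages are described by a few integers. Dickson's Lemma then
replaces Higman's Lemma and gives matching upper bounds.

\begin{remark}[What formulas observe]
Our atomic propositions are just control locations. They do not
inspect the channel. The semantics is the one of~\cite{Sch21}, where
any messages can be lost during any step. We make no claim about
variants that confine losses to one end of the channel.
\qed
\end{remark}

\noindent\emph{Outline.}
Section~\ref{sec-prelim} gives definitions and states the two main
theorems. Section~\ref{sec-cycle} develops the simulation and proves
undecidability. Sections~\ref{sec-upper} and~\ref{sec-lower} prove the
upper and lower bounds, with one reduction deferred to
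Appendix~\ref{app-tables}. Section~\ref{sec-reliable} treats reliable
channels and linear-time logic.

\topic{Related work.}
The $\mathsf{EG}$-free fragment is known to be decidable for all
LCMs~\cite{BBS06}, so our contribution there is the complexity. The
undecidability proofs of~\cite{AJ96b,Mayr03} use nested cycles. On top
of our simulation we run two known techniques for lossy counters:
Mayr's restarting machine with a budget~\cite{Mayr03}, and the inverse
computation of Ackermann's function of Urquhart and
Schnoebelen~\cite{Urq99,Sch10}. Fixing the number of occurrences of a
letter, so that subword tests can locate positions, is a familiar
device in the logic of subwords~\cite{KS19}. Our upper bound for
$\mathsf{EF}$ rests on the iteration bound of~\cite{Sch21}. For flat
reliable machines, Finkel and Praveen~\cite{FP20} decide LTL and note
that their method does not yield CTL$^*$. Our proof for CTL$^*$ follows
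the Presburger encodings of~\cite{BH99,EGM12,DDS18}.

\section{Preliminaries}
\label{sec-prelim}

The length of a word $x$ is $|x|$, and $|x|_c$ is the number of
occurrences of the letter $c$ in it. We write $x\subword y$ when $x$
is obtained from $y$ by deleting letters, and let
$\upc x\eqdef\{y\mid x\subword y\}$. We write $x\sim_k y$ when $x$ and $y$
have the same subwords of length at most $k$. This relation is a
congruence for concatenation.

\topic{LCMs.}
An LCM $S=(Q,\Sigma,\Delta)$ has finitely many \emph{locations} $Q$, a
finite alphabet $\Sigma$, and a finite set $\Delta$ of \emph{rules}
$q\step{\theta}q'$. The \emph{action} $\theta$ is $!w$ or $?w$ for some
$w\in\Sigma^*$. For a sequence $\sigma$ of actions, $\wri(\sigma)$ and
$\rea(\sigma)$ are the concatenations of the words it writes and reads.
Appendix~\ref{app-multi} covers machines with several channels.

\topic{Semantics.}
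A \emph{configuration} is a pair $(q,x)\in Q\times\Sigma^*$, and its
\emph{length} is $|x|$. The rule $q\step{!w}q'$ allows the step
$(q,x)\to(q',y)$ whenever $y\subword xw$. The rule $q\step{?w}q'$ allows it
whenever $wy\subword x$. A \emph{run} is a sequence of consecutive steps.
We compare configurations that have the same location by $\subword$. Then
\begin{equation}
\label{eq-mono}
c'\supword c\to d\supword d'\quad\text{implies}\quad c'\to d'.
\end{equation}
In particular the set $\Pre(X)$ of one-step predecessors of any set $X$
is upward-closed. By Higman's Lemma it has finitely many minimal
elements.

\topic{Flat LCMs.}
A machine is \emph{flat} if each location belongs to at most one
elementary cycle of rules. The actions along a finite path then have
the form
\begin{equation}
\label{eq-shape}
\sigma_0^{n_0}\,\theta_1\,\sigma_1^{n_1}\cdots\theta_m\,\sigma_m^{n_m}
\qquad\text{with } m<|Q|,
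\end{equation}
where each $\sigma_i$ is empty or labels an elementary cycle.

\topic{Temporal logic.}
CTL formulas are given by
\[
\phi ::= q \mid \neg\phi \mid \phi\land\phi \mid \EX\phi \mid \EF\phi
 \mid \EU{\phi}{\phi} \mid \EG\phi \qquad (q\in Q).
\]
The set of configurations satisfying $\phi$ is $\sem\phi$. The atom $q$
holds at location $q$, and $\sem{\EX\phi}=\Pre(\sem\phi)$. A configuration
satisfies $\EU\psi{\psi'}$ if it has a \emph{witness}, that is, a possibly
empty run whose last configuration satisfies $\psi'$ and whose other
configurations satisfy $\psi$. The operator $\mathsf{EF}$ is the case
where $\psi$ is true. Finally, $\EG\phi$ asks for an infinite run inside
$\sem\phi$.

An \emph{until formula} is a formula without $\mathsf{EG}$. Its
\emph{depth} is the nesting depth of $\mathsf{EU}$, not counting
$\mathsf{EX}$ and $\mathsf{EF}$. \emph{Model checking} asks whether
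$c\models\phi$ in $S$, given $S$, $c$ and $\phi$.

\topic{Complexity classes.}
$\AEXP$ is the class of problems decided by alternating Turing machines
in time $2^{n^{O(1)}}$ with $n^{O(1)}$ alternations. Hardness for it refers
to polynomial-time reductions.

For larger classes we follow Schmitz~\cite{Sch16}. Let
$F_0(x)=x+1$, $F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$ and
$F_\omega(x)=F_{x+1}(x)$, where exponents denote iteration. The class
$\FF_\omega^d$ consists of the problems decidable in time
$F_\omega^d(g(n))$, where $g$ and the reductions are primitive recursive.
Thus $\FF_\omega^1$ is the usual Ackermann class. The class
$\FF_{\omega+1}$ consists of the problems decidable in time
$F_{\omega+1}(g(n))$, where $g$ and the reductions are computable in time
bounded by a fixed iterate of $F_\omega$.

The function $F_\omega$ eventually dominates every primitive recursive
function, and it is computable in time elementary in its value. We use
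two more standard facts. A sequence $v_0,v_1,\ldots$ is \emph{bad} if
there are no $i<j$ with $v_i\leq v_j$.
\begin{description}
\item[(F1)] There is a primitive recursive $g$ such that every bad
sequence in $\Nat^t$, with the entries of $v_i$ bounded by $t(i+1)$, has
length at most $F_\omega(g(t))$. See~\cite{FFSS11,SS11}
and~\cite[Section~3.2]{Sch16}.
\item[(F2)] For every primitive recursive $e$ there is a primitive
recursive $g$ such that $e\circ F_\omega\leq F_\omega\circ g$.
See~\cite[Section~4]{Sch16}.
\end{description}

\begin{theorem}[Undecidability]
\label{thm-undec}
There is a fixed formula $\EF\EG\phi$, with $\phi$ a Boolean combination of
formulas $q$ and $\EX q$, for which model checking is undecidable on
LCMs with one channel, a fixed alphabet, and exactly one elementary
cycle.
\end{theorem}

\begin{theorem}[Complexity]
\label{thm-main}
Model checking until formulas on flat LCMs is\\
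(i) $\AEXP$-complete for formulas of depth $0$;\\
(ii) $\FF_\omega^d$-complete for formulas of depth at most $d$, for each
fixed $d\geq 1$;\\
(iii) $\FF_{\omega+1}$-complete in general.\\
The lower bounds hold for one channel and a fixed alphabet.
\end{theorem}

\section{Simulating nested loops on a single cycle}
\label{sec-cycle}

\subsection{Testing the channel}

To test at a location $\ell$ whether the channel contains a word $w$, add
a rule $\ell\step{?w}t$ to a fresh location $t$ with no outgoing rule. The
formula $\test w\eqdef\EX t$ then holds at $(\ell,x)$ iff $w\subword x$. We
call this an \emph{explicit test}. Whenever a formula uses $\test w$, the
corresponding rule is understood to be present.

Long words need a more succinct mechanism. We fix a sufficiently large
alphabet $\Sigma$ containing $a,b,\hash,\dol$ and two \emph{reserved}
letters $e_1,e_2$.

\begin{definition}[Probes and yardsticks]
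A \emph{probe} for an upward-closed set $U\subseteq\Sigma^*$ consists of a
flat LCM, a location $\entry$, and an until formula $\Phi$, such that for
all $x\in\Sigma^*$ we have $(\entry,x)\models\Phi$ iff $x\in U$. Its
\emph{depth} is the depth of $\Phi$. A \emph{yardstick for $N$} is a probe
for $\upc a^N$.
\end{definition}

To \emph{call} a probe at a location $\ell$ of a host machine, add a fresh
copy of the probe and a rule $\ell\step{!\epsilon}\entry$. As $U$ is
upward-closed, $\EX(\entry\land\Phi)$ holds at $(\ell,x)$ iff $x\in U$. When
$U=\upc w$ we denote this formula by $\test w$ as well. No rule leads back
from the copy to the host. Hence calls preserve flatness and create no
new runs between host locations.

An explicit test is a yardstick of depth $0$ and size $O(N)$. By
permuting $\Sigma$, any yardstick for $N$ becomes a probe for $\upc c^N$,
for any letter $c$.

\begin{lemma}[Patterns]
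\label{lem-pattern}
Let $v_0,u_1,v_1,\ldots,u_m,v_m$ be words without reserved letters. Assign
to each $i\in\{1,\ldots,m\}$ a group $\kappa(i)\in\{1,2\}$, and suppose that
each group $s$ in use comes with a yardstick for a number $N_s$. One can
build a probe for the upward closure of
\[
\Bigl\{\,v_0u_1^{j_1}v_1\cdots u_m^{j_m}v_m \Bigm|
 \textstyle\sum_{\kappa(i)=s}j_i=N_s\text{ for each group $s$ in use}\Bigr\}.
\]
It calls each yardstick once, adds no $\mathsf{EU}$, and has additional
size linear in $m$ and the lengths of the words.
\end{lemma}
\begin{proof}
Take a path
$\entry\step{!\epsilon}s_0\step{?v_0}s_1\step{?v_1}\cdots\step{?v_m}s_{m+1}$,
and put a cycle labelled ${?u_i}\;{!e_{\kappa(i)}}$ on $s_i$ for
$1\leq i\leq m$. The formula is
\[
\EX\Bigl(s_0\land\neg\test{e_1}\land\neg\test{e_2}\land
 \EF\bigl(s_{m+1}\land\textstyle\bigwedge_s\test{e_s^{N_s}}\bigr)\Bigr).
\]
If $x$ contains one of the listed words, the first step keeps just that
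word and the rest of the run needs no losses.

Conversely, suppose that the formula holds, with the $i$-th cycle taken
$j_i$ times. Only reserved letters are written and none is read, so
$v_0u_1^{j_1}\cdots u_m^{j_m}v_m\subword x$. No reserved letter is present at
$s_0$, so $\sum_{\kappa(i)=s}j_i\geq N_s$. Decreasing some $j_i$ gives
equality.
\end{proof}

Thus a yardstick for $N$ provides the tests $\test{vu^Nv'}$, and yardsticks
for $N$ and $N'$ provide one for $N+N'$. We also obtain a yardstick for
any $iN+j\geq 0$, where $i\in\Nat$ and $j\in\mathbb Z$, at an extra cost
$O(i+|j|+1)$. For $j\geq0$, use the pattern $a^j(a^i)^N$. For $j<0$, write
$a^{-j}$ and then test for $a^{iN}$. None of this increases the depth.
Doubling $n$ times gives a yardstick for $2^n$ of depth $0$ and size
$O(n)$.

\subsection{Ring machines}

We shall simulate queue machines over $\Gamma\eqdef\{a,b,\hash\}$ whose
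control graph is arbitrary. Only the letter $a$ can be lost, and the
number of \emph{markers} $b$ and $\hash$ is known in each state.

\begin{definition}[Ring machines]
A \emph{ring machine} has a finite set $P$ of states, a map
$\beta:P\to\mathbb Z$, and a finite set $\Lambda$ of rules
$\delta=(p,c,w,p')\in P\times\Gamma\times\Gamma^*\times P$ satisfying
\[
|w|_\hash=|c|_\hash,\qquad \beta(p')=\beta(p)+|w|_b-|c|_b .
\]
The rule $\delta$ allows the steps $(p,a^jcz)\Rightarrow(p',zw)$ for all
$j\geq0$. Such a step \emph{skips} $j$ letters. Let $N$ be such that
$N+\beta(p)\geq0$ for all $p$. An \emph{$N$-configuration} is a pair
$(p,z)\in P\times\Gamma^*$ with $|z|_\hash=1$ and $|z|_b=N+\beta(p)$.
\end{definition}

Steps lead from $N$-configurations to $N$-configurations. Fix a ring
machine and a number $N$. We regard its states and rules as further
letters of $\Sigma$. Let $h$ be the morphism with $h(a)=a$, $h(b)=ba$ and
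$h(\hash)=\hash a$. The simulating cycle is
\begin{equation}
\label{eq-cycle}
\ell_0\step{!V}\ell_1\step{!V'}\ell_2\step{?a}\ell_0,
\qquad
V\eqdef aab\hash\prod_{\delta=(p,c,w,p')\in\Lambda}h(w)\,\delta,
\qquad
V'\eqdef\prod_{p\in P}p .
\end{equation}
The following configurations are called \emph{good}, where
$\delta=(p,c,w,p')$ ranges over $\Lambda$:
\begin{itemize}
\item $(\ell_0,\;y\,p)$, where $(p,y)$ is any $N$-configuration;
\item $(\ell_1,\;y\,p\,h(w)\,\delta)$, where $(p,y)$ is an $N$-configuration;
\item $(\ell_2,\;y\,\delta\,p')$, where $y\in\Gamma^*$ starts with $c$,
$|y|_\hash=1+|w|_\hash$ and $|y|_b=N+\beta(p)+|w|_b$.
\end{itemize}

\begin{lemma}
\label{lem-good}
The good configurations are defined by a Boolean combination $\Good$ of
the atoms $\ell_0,\ell_1,\ell_2$ and of tests. Each test is for a constant
word, or for a word $b^{N+i}$ or $ab^{N+i}$ with $i$ constant. The shape
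of $\Good$ does not depend on $N$.
\end{lemma}
\begin{proof}
Each case is a finite disjunction, over $p$ or $\delta$, of conjunctions of
three kinds of conditions on the channel contents $x$.

The first kind is $x\in\Gamma^*v$, for a fixed word $v$ whose first letter
$v_1$ lies outside $\Gamma$. It holds iff $v\subword x$, the word $x$ has no
more letters outside $\Gamma$ than $v$ has, and $x$ has no subword $v_1u$
with $|u|=|v|$. This takes finitely many tests for constant words.

The second kind fixes the number of occurrences of a marker. For
instance, $|x|_b=i$ is expressed by $\test{b^i}\land\neg\test{b^{i+1}}$.

The third kind fixes the first letter, when $i=|x|_b$ and
$j=|x|_\hash\geq1$ are already known. That letter is $a$ iff
$\test{ab^i}\land\test{a\hash^j}$ holds. If it is not $a$, then it is $b$
iff $\test{b\hash^j}$ holds.
\end{proof}

A \emph{good round} is a run of three steps from $\ell_0$ to $\ell_0$ in which
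all four configurations are good.

\begin{lemma}[Simulation]
\label{lem-sim}
Let $(p,z)$ be an $N$-configuration.\\
(i) If $(p,z)\Rightarrow(p',z')$, there is a good round from
$(\ell_0,h(z)p)$ to $(\ell_0,h(z')p')$.\\
(ii) If $y\subword h(z)$ and there is a good round from $(\ell_0,yp)$ to
$(\ell_0,y'p')$, then $(p,z)\Rightarrow(p',z')$ for some $z'$ with
$y'\subword h(z')$.
\end{lemma}
\begin{proof}
(i) Let the step use $\delta=(p,c,w,p')$, with $z=a^jcz_1$ and $z'=z_1w$. The
successive channel contents are
\[
h(z)\,p,\qquad h(cz_1)\,p\,h(w)\,\delta,\qquad
h(cz_1w)\,\delta\,p',\qquad h(z_1w)\,p'.
\]
The last step is possible because $h(c)$ ends with $a$.

(ii) The word $V$ contains no state letter, so the state letter present
at $\ell_1$ is the old occurrence of $p$. The contents there are therefore
$y_1\,p\,h(w)\,\delta$, with $y_1\subword y$ and $\delta=(p,c,w,p'')$. The word
$V'$ contains only state letters, so the contents at $\ell_2$ are
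$y_2\,\delta\,p''$ with the same $\delta$ and with
$y_2\subword y_1h(w)\subword h(zw)$. The last step gives $p'=p''$ and
$ay'\subword y_2$.

By goodness, $y_2$ has as many markers as $h(zw)$, so it is obtained from
$h(zw)$ by deleting only letters $a$. Moreover $y_2$ starts with $c$, and
$z$ contains a marker. Hence $z=a^jcz_1$, with $j=0$ if $c=a$, and
$y_2\subword h(c)\,h(z_1w)$. The only $a$ in $h(c)$ is its last letter, so
$ay'\subword y_2$ implies $y'\subword h(z_1w)$. Take $z'=z_1w$.
\end{proof}

\subsection{CTL model checking is undecidable}

Our ring machines work in \emph{passes}. A pass starts with contents
$z\hash$, where $z\in\{a,b\}^*$. It ends with the step that reads $\hash$,
which writes a word ending in $\hash$. A pass that skips letters behaves
like a pass without skips on a word obtained from $z$ by deleting some
$a$'s.

\begin{proof}[Proof of Theorem~\ref{thm-undec}]
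Fix a deterministic Minsky machine $\mathcal U$ with counters
$C_1,\ldots,C_r$ such that it is undecidable, given $N$, whether
$\mathcal U$ halts from the values $(N,0,\ldots,0)$~\cite{Min67}. Add a
budget counter $B$ and a trash counter $T$. Between passes, our ring
machine holds
\[
a^{B}b\;a^{T}b\;a^{C_r}b\cdots a^{C_2}b\;y\;\hash,
\qquad\text{where $y\in\{a,b\}^*$, $|y|_b=N$ and $|y|_a=C_1$.}
\]
We call the letters $a$ \emph{tokens} and set $\beta(p)=r+1$ for all $p$.

A pass copies the queue, and counts the first $r+1$ letters $b$ in order
to know which counter it is scanning. It can \emph{move} a token from
one counter to another. To do so it omits one $a$ of the source, and
writes an extra $a$ before the $b$ that closes the target. If the target
is $C_1$, the extra $a$ may be written before any marker of $y\hash$. A pass
can also \emph{assume} that a counter is zero, or that $y\in(ab)^*$, by
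having no rule for a letter that contradicts this. The machine repeats
three phases:
\begin{enumerate}
\item Move any number of tokens from other counters to $B$. Then assume
that all counters except $B$ are zero.
\item Move any number of tokens from $B$ to $C_1$. Then assume
$y\in(ab)^*$.
\item Run $\mathcal U$ from its initial state until it halts. Increments
take their token from $B$, decrements send their token to $T$, and zero
tests are assumptions. Each instruction is preceded by a move from $B$
to $T$.
\end{enumerate}

We claim that $\mathcal U$ halts on $N$ iff some $N$-configuration has an
infinite run. If $\mathcal U$ halts in $t$ steps, then $N+2t$ tokens suffice
to repeat the phases forever. Conversely, an infinite run reads $\hash$
infinitely often, and after the first such step it consists of complete
passes. No pass increases the number of tokens, and a pass that skips
decreases it. So from some point on nothing is skipped. Every phase is
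finite, since $B$ grows in the first and shrinks in the other two. The
three phases are therefore eventually executed in full without skips,
and $\mathcal U$ halts on $N$.

Let $S_N$ be the cycle~\eqref{eq-cycle} for this ring machine, together
with the explicit tests of Lemma~\ref{lem-good}. It has one elementary
cycle. Its alphabet, its control graph and the formula $\Good$ are
independent of $N$, which only affects the labels of some test rules. It
remains to show that
\[
(\ell_0,\epsilon)\models\EF\EG\Good\text{ in }S_N
\quad\text{iff}\quad
\text{some $N$-configuration has an infinite run.}
\]

An infinite good run visits some $(\ell_0,yp)$. Here $(p,y)$ is an
$N$-configuration and $y\subword h(y)$, so Lemma~\ref{lem-sim}(ii) gives an
infinite run from $(p,y)$.

If $(p,z)$ has an infinite run, then $(\ell_0,x)\models\EG\Good$ for
$x=h(z)p$, by Lemma~\ref{lem-sim}(i). An unconstrained turn of the cycle
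can change $a^i$ into $a^{i+1}$. It can also consume a leading $a$ and append
any letter of $\Gamma\cup P$. From $(\ell_0,\epsilon)$ we thus reach
$(\ell_0,a^{|x|})$ and then $(\ell_0,x)$.
\end{proof}

\section{Bounding witnesses for until formulas}
\label{sec-upper}

Fix a flat LCM, an initial configuration and an until formula. Let
$n\geq2$ be their total size. All formulas in this section are subformulas
of the given one. We attach an upward-closed set $U(\chi)$ to each atom and
each temporal subformula $\chi$:
\[
U(\chi)\eqdef
\begin{cases}
\sem\chi & \text{if $\chi$ is an atom or $\EX\psi$,}\\
\Pre(\sem\chi) & \text{if $\chi$ is $\EF\psi$ or $\EU\psi{\psi'}$.}
\end{cases}
\]
The \emph{width} of $\phi$ is the greatest length of a minimal element of a
set $U(\chi)$, where $\chi$ ranges over the atoms and temporal subformulas
of $\phi$, including $\phi$ itself.

\begin{lemma}
\label{lem-width}
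Let $\phi$ have width at most $k$.\\
(i) If $x\sim_k y$, then $(q,x)$ and $(q,y)$ agree on $\phi$.\\
(ii) If $c\models\phi$, then $c'\models\phi$ for some $c'\subword c$ of length at
most $nk$.
\end{lemma}
\begin{proof}
For $\chi=\EU\psi{\psi'}$ we have
$\sem\chi=\sem{\psi'}\cup(\sem\psi\cap U(\chi))$, and similarly for
$\mathsf{EF}$. So the truth of $\phi$ at $c$ depends only on which of the
at most $n$ sets $U(\chi)$ contain $c$. This proves (i). For (ii), mark in
$c$ an occurrence of a minimal element of each $U(\chi)$ that contains $c$,
and delete the unmarked letters. The result belongs to the same sets as
$c$.
\end{proof}

\subsection{Unconstrained runs}

We use two results from~\cite[Section~3]{Sch21}. First, the channel
contents from which an action sequence $\sigma$ can lead to a superword of
$x$ form a set $\upc\pr[\sigma](x)$, for a single word $\pr[\sigma](x)$ of length
at most $|x|+|\rea(\sigma)|$. Second,
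\begin{equation}
\label{eq-iter}
\text{for every $i$ there is $j\leq|x|(|\rea(\sigma)|+1)$ such that }
\pr[\sigma^j](x)\subword\pr[\sigma^i](x).
\end{equation}

\begin{lemma}
\label{lem-EF}
If $\psi$ has width at most $k$, then the widths of $\EX\psi$ and $\EF\psi$,
and the lengths of shortest witnesses for $\EF\psi$, are at most
$(k+1)\,2^{O(n\log n)}$.
\end{lemma}
\begin{proof}
Consider a nonempty run from $c$ to some $d\models\psi$. By
Lemma~\ref{lem-width}(ii) and~\eqref{eq-mono} we may assume that $d$ has
length at most $nk$. The last step then only requires the channel to
contain a certain word $z$ of length at most $nk+n$. This settles the
case of $\EX\psi$.

Write the rest of the path in the form~\eqref{eq-shape} and traverse it
backwards, updating the required word $z$ by $\pr$. At each factor
$\sigma_i^{n_i}$, use~\eqref{eq-iter} to replace $n_i$ by a number at most
$|z|(n+1)$. At every stage, $z$ remains a subword of the corresponding
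contents in the original run. Hence the new path still leads from $c$ to
$d$.

Each of the at most $n$ cycles, together with the rule before it,
multiplies $|z|+1$ by at most $(n+1)^3$. So the new path has length
$(k+1)2^{O(n\log n)}$, and the final word $z$ obeys the same bound. This
word gives a configuration $c'\subword c$ that lies in $U(\EF\psi)$, which
bounds the minimal elements of that set.
\end{proof}

\subsection{Thinning constrained runs}

The preceding argument fails for $\EU\psi{\psi'}$, because messages that are
never read may be needed to keep $\psi$ true. We show that boundedly many
of them suffice at any one time, however long the run is. Flatness is
not needed for this step.

\begin{lemma}[Thinning]
\label{lem-thin}
Let $(q_0,x_0)\step{\theta_1}\cdots\step{\theta_m}(q_m,x_m)$ be a run, let
$k\in\Nat$, and put $B\eqdef k(|\Sigma|+1)^k$. There is a run
$(q_0,z_0)\step{\theta_1}\cdots\step{\theta_m}(q_m,z_m)$ such that, for all
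$i$,\\
(i) $z_i\subword x_i$ and $z_i\sim_k x_i$;\\
(ii) $z_i$ is obtained by inserting at most $B$ letters into a prefix of
$\rea(\theta_{i+1}\cdots\theta_m)$.
\end{lemma}
\begin{proof}
Call the positions of $x_0\cdot\wri(\theta_1\cdots\theta_m)$ \emph{messages}.
A set of messages spells a word, and we apply $\subword$ and $\sim_k$ to
sets through these words. Fix an embedding for each step. Then $x_i$ is
spelled by a set $X_i$, and step $i$ writes a set $W_i$ and reads a set
$R_i$, at least one of which is empty. They satisfy
\begin{equation}
\label{eq-sets}
X_i\subseteq X_{i-1}\cup W_i,\qquad R_i\subseteq X_{i-1},\qquad
\text{all of $R_i$ precedes all of $X_i$.}
\end{equation}
Conversely, subsets $Z_i\subseteq X_i$ that satisfy~\eqref{eq-sets} with the
same $W_i$ and $R_i$ spell a run. Note that a message that has left the
channel never returns.

Put $X_{-1}=Y_{-1}=\emptyset$ and $W_0=X_0$. By induction on $i$ we construct
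sets $Y_i\subseteq(Y_{i-1}\cup W_i)\cap X_i$ of size at most $B$ such that
\begin{equation}
\label{eq-inv}
Y_i\cap X_j\;\sim_k\;X_i\cap X_j\qquad\text{for all $j$ with $i\leq j\leq m$.}
\end{equation}
This is trivial for $i=-1$. Given $Y_{i-1}$, let
$H_j\eqdef(Y_{i-1}\cup W_i)\cap X_j$ for $j\geq i$, so that
$H_i\supseteq H_{i+1}\supseteq\cdots\supseteq H_m$. The set $X_i\cap X_j$ consists
of $X_{i-1}\cap X_j$ followed by $W_i\cap X_j$. Since $\sim_k$ is a congruence,
the induction hypothesis gives $H_j\sim_k X_i\cap X_j$.

For each word $w\subword H_i$ of length at most $k$, take the
\emph{largest} $j$ with $w\subword H_j$ and select one occurrence of $w$ in
$H_j$. Let $Y_i$ be the set of selected messages. There are at most $B$ of
them. Because the $H_j$ decrease, the occurrence selected for $w$ lies in
every $H_j$ that has $w$ as a subword. Therefore
$Y_i\cap X_j=Y_i\cap H_j\sim_k H_j$, which proves~\eqref{eq-inv}.

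Now let $R\eqdef R_1\cup\cdots\cup R_m$ and $Z_i\eqdef Y_i\cup(X_i\cap R)$. These
sets satisfy~\eqref{eq-sets}. We have $Y_i\subseteq Z_i\subseteq X_i$, and
$Y_i\sim_k X_i$ by~\eqref{eq-inv} with $j=i$. This gives (i).

For (ii), $X_i\cap R$ consists of those messages of
$R_{i+1}\cup\cdots\cup R_m$ that have entered the channel by time $i$.
Messages are read in the order in which they enter, so $X_i\cap R$ spells a
prefix of $\rea(\theta_{i+1}\cdots\theta_m)$.
\end{proof}

\begin{theorem}[Bounding witnesses]
\label{thm-EU}
There is a primitive recursive $g$ such that, whenever $\psi$ and $\psi'$ have
width at most $k$, the width of $\chi=\EU\psi{\psi'}$ and the lengths of its
shortest witnesses are at most $F_\omega(g(n+k))$.
\end{theorem}
\begin{proof}
Take a shortest witness from some configuration $c$. Let $m$ be its
length, and apply Lemma~\ref{lem-thin} to obtain $c_0\to\cdots\to c_m$, with
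$c_i=(q_i,z_i)$ and $c_0\subword c$. This is again a witness, by
Lemma~\ref{lem-width}(i).

Suppose that $c_j\subword c_i$ for some $i<j<m$. Then $c_i\to c_{j+1}$
by~\eqref{eq-mono}. Taking this shortcut and replacing $c_0$ by $c$ gives a
shorter witness from $c$, which is impossible. Hence
$c_{m-1},\ldots,c_0$ is a bad sequence for $\subword$.

We turn it into a bad sequence of vectors. By~\eqref{eq-shape}, a prefix
of $\rea(\theta_{i+1}\cdots\theta_m)$ is a product of at most $2n+1$ powers of
words of length at most $n$. Inserting a letter splits one such power
into at most five. With $D\eqdef2n+1+4B$ we can therefore write
\[
z_i=w_{i,1}^{e_{i,1}}\cdots w_{i,D}^{e_{i,D}},
\qquad |w_{i,l}|\leq n,\qquad e_{i,l}\leq|z_i|\leq B+n(m-i).
\]
There are at most $T\eqdef n(n+1)^{nD}$ possible tuples
$(q_i,w_{i,1},\ldots,w_{i,D})$. Number them, let $\tau_i\leq T$ be the number of
the $i$-th one, and put
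$v_i\eqdef(\tau_i,T-\tau_i,e_{i,1},\ldots,e_{i,D})$. Then $v_j\leq v_i$ implies
$c_j\subword c_i$, so $v_{m-1},\ldots,v_0$ is bad. After padding with zeros,
(F1) applies with $t=T+B+D+n+2$, which is elementary in $n+k$. This
bounds $m$.

Finally, let $c$ be minimal in $U(\chi)$. It starts a run made of one step
followed by a shortest witness, say of length $m$. Thinning this run
gives a configuration $c'\subword c$ in $U(\chi)$ of length at most $B+n(m+1)$.
So $c=c'$, and (F2) puts this bound in the required form.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm-main}]
Suppose that $K\geq n$ bounds the lengths of shortest witnesses for all
subformulas. An alternating machine evaluates the formula recursively,
exchanging the players at each negation. For a temporal operator it
guesses a step or a witness of length at most $K$, universally chooses one
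of the resulting obligations, and continues with it. Configurations
have length at most $n+n^2K$. The machine runs in time polynomial in $K$
with $O(n)$ alternations, so it can be simulated deterministically in
time elementary in $K$.

We choose numbers $K_d\geq n$ that bound the widths and the shortest
witnesses of all subformulas of depth at most $d$. Applying
Lemma~\ref{lem-EF} at most $n$ times, we can take $K_0=2^{O(n^2\log n)}$.
This proves (i).

A subformula of depth $d+1$ is built with Boolean connectives,
$\mathsf{EX}$ and $\mathsf{EF}$ from atoms and from formulas
$\EU\psi{\psi'}$ whose arguments have depth at most $d$. By
Theorem~\ref{thm-EU}, Lemma~\ref{lem-EF} and (F2), we can take
$K_{d+1}=F_\omega(g(K_d))$ for one fixed primitive recursive $g$. For fixed
$d$, repeated use of (F2) bounds the running time by $F_\omega^d(g_d(n))$
with $g_d$ primitive recursive. This proves (ii).

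In general $d\leq n$. If $K_0$ exceeds a suitable constant, then
$K_{d+1}\leq F_\omega^2(K_d)$ and the running time is at most
$F_\omega^{2n+1}(K_0)\leq F_{\omega+1}(2K_0)$. This proves (iii).
\end{proof}

\begin{remark}[The nesting in Theorem~\ref{thm-undec} is needed]
\label{rem-EG}
Model checking stays decidable if no $\mathsf{EG}$ occurs below an
$\mathsf{EF}$ or an $\mathsf{EU}$. Indeed, by~\eqref{eq-mono} and Higman's
Lemma, $c_0\models\EG\phi$ iff some run $c_0\to\cdots\to c_j$ inside $\sem\phi$ has
$c_i\subword c_j$ for an $i<j$. As in~\cite{Fin94}, this is checked by
exploring a finite tree. So $\sem{\EG\phi}$, like $\sem{\EX\phi}$, is decidable
whenever $\sem\phi$ is.
\qed
\end{remark}

\section{Ackermannian yardsticks and the lower bounds}
\label{sec-lower}

We use the functions $A_1(x)=2x$ and $A_{i+1}(x)=A_i^x(1)$ on positive
integers. They are increasing and satisfy $A_i(1)=2$, $A_i(2)=4$,
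$A_i(x)\geq2x$ and $A_{i+1}(x)\geq2^x$.

\subsection{One until yields one Ackermann function}

Consider the following rules, for $i,x\geq1$. Each of them rewrites a
\emph{prefix} of a word over $\{a,b\}$:
\begin{equation}
\label{eq-rules}
a^{2x}b\to a^xba,\qquad
b^ia^xb\to b^{i-1}a^xbb,\qquad
ab^ia^xb\to b^ia^xba .
\end{equation}

\begin{lemma}
\label{lem-rewrite}
Let $N\geq1$. The word $a^tb^N$ can be turned into $a^3b^Na$ by the
rules~\eqref{eq-rules} and deletions of $a$'s iff $t\geq A_N(3)$.
\end{lemma}
\begin{proof}
For $z=a^{c_0}ba^{c_1}\cdots ba^{c_N}$, define $v_0=c_0$ and
\[
v_i=\begin{cases}
c_i&\text{if $v_{i-1}=0$,}\\
A_i^{c_i}(v_{i-1})&\text{otherwise.}
\end{cases}
\]
Call $v_N$ the \emph{value} of $z$. Since $A_i^c(1)\geq c$, the number $v_i$ is
nondecreasing in both $c_i$ and $v_{i-1}$. So deleting an $a$ cannot
increase the value.

The rules preserve the value. Let $c$ be the length of the block of $a$'s
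that follows the rewritten prefix. For the first rule,
$v_1=A_1^{c+1}(x)$ on both sides. For the second, $v_i=x$ on both sides. For
the third, $v_i=A_i^x(1)=A_{i+1}(x)$ on the left and $v_i=x$ on the right, so
that $v_{i+1}=A_{i+1}^{c+1}(x)$ on both sides. The two words in the statement
have values $t$ and $A_N(3)$, which proves necessity.

For sufficiency, we show by induction on $i$ that
$a^{A_i(x)}b^iy\to^*a^xb^iay$ for all $x\geq1$ and all words $y$. The case $i=1$
is the first rule. For $i+1$, apply the induction hypothesis $x$ times,
then the third rule, then the second rule $i$ times:
\[
a^{A_i^x(1)}b^i\,by\;\to^*\;ab^ia^x\,by\;\to\;b^ia^xb\,ay
\;\to^*\;a^xb^{i+1}ay .\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop-ack}
From a yardstick of depth $d$ for $N\geq1$, one can build a yardstick of
depth $d+1$ for $A_N(3)$. The size grows by at most a constant factor.
\end{proposition}
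\begin{proof}
Write $u/v$ for ``read $u$ and write $v$'', and let
$\mathit{Copy}\eqdef(a/a+b/b)^*(\hash/\hash)$. Take the fixed ring machine
that has three kinds of passes from a state $p_0$ back to $p_0$,
\begin{gather*}
(aa/a)^+\,(b/ba)\,\mathit{Copy},\qquad
(b/b)^*\,(b/\epsilon)\,(a/a)^+\,(b/bb)\,\mathit{Copy},\\
(a/\epsilon)\,(b/b)^+\,(a/a)^+\,(b/ba)\,\mathit{Copy},
\end{gather*}
and the passes $(a/a)^3(b/b)^+(a/a)(\hash/\hash)$ from $p_0$ to a state $p_f$.
We set $\beta=-1$ on the states between $b/\epsilon$ and $b/bb$, and $\beta=0$
elsewhere. The first three passes implement~\eqref{eq-rules}. By
Lemma~\ref{lem-rewrite}, $p_f$ is reachable from $(p_0,a^tb^N\hash)$ iff
$t\geq A_N(3)$.

The new probe consists of the cycle~\eqref{eq-cycle} for this machine,
the path
\[
\entry\step{!\epsilon}s_0\step{!\dol}s_1\step{!\hash ap_0}\ell_0,
\]
and a self-loop $!ba$ on $s_1$. Its formula is $\Phi$, where
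\begin{align*}
\Phi&\eqdef\EX\Bigl(s_0\land\textstyle\bigwedge_{c\neq a}\neg\test c\land
  \EF\bigl(s_1\land\mathit{Init}\land\EX(\ell_0\land\mathit{Reach})\bigr)\Bigr),\\
\mathit{Init}&\eqdef\test{\dol(ba)^N}\land\neg\test{\dol a^{N+1}}
  \land\neg\test{b^{N+1}},\\
\mathit{Reach}&\eqdef\EU{\Good}{(\Good\land\ell_0\land\test{p_f})}.
\end{align*}
The tests that depend on $N$, in $\mathit{Init}$ and in $\Good$, are provided
by Lemma~\ref{lem-pattern}. They use a constant number of copies of the
given yardstick, so the depth and the size are as stated.

Start from $(\entry,x)$. The contents admitted at $s_0$ are the words $a^t$
with $t\leq|x|_a$. Those admitted at $s_1$ are then exactly the words
$a^t\dol(ba)^N$ with $t\leq|x|_a$. From such a word, every good successor at
$\ell_0$ has contents $yp_0$ with $y\subword h(a^tb^N\hash)$, and
$y=h(a^tb^N\hash)$ is possible. By Lemma~\ref{lem-sim}, some such successor
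satisfies $\mathit{Reach}$ iff $t\geq A_N(3)$. Hence $\Phi$ holds iff
$|x|_a\geq A_N(3)$.
\end{proof}

\begin{lemma}
\label{lem-big}
Given $m,d\geq1$, one can build, in time polynomial in $m$ and $2^d$,
yardsticks of depth $d$ for two numbers $N\geq F_\omega^d(m)$ and $M\geq2^N$.
\end{lemma}
\begin{proof}
We first show $A_{i+1}(2x+2)\geq2F_i(x)+2$ by induction on $i$. This is clear
for $i=0$, and
\[
A_{i+2}(2x+2)=A_{i+1}^{x+1}\bigl(A_{i+1}^{x+1}(1)\bigr)
\geq A_{i+1}^{x+1}(2x+2)\geq2F_i^{x+1}(x)+2 .
\]
Next, $A_{i+2}(3)=A_{i+1}(4)=A_i(A_{i+1}(3))$, which also yields
$A_i(3)\geq2i$. It follows that
\[
A_{x+4}(3)\geq A_{x+2}(2x+2)\geq F_\omega(x)
\qquad\text{and}\qquad
A_{x+5}(3)\geq2^{A_{x+4}(3)}.
\]
Start with an explicit yardstick for $N_0=m$. Use Lemma~\ref{lem-pattern}
and Proposition~\ref{prop-ack} to obtain yardsticks for
$N_{j+1}=A_{N_j+4}(3)$. Take $N=N_d$ and $M=A_{N_{d-1}+5}(3)$.
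\end{proof}

\subsection{From yardsticks to hardness}

Once yardsticks are available, long computations can be checked without
any further until. Fix an alphabet $T=\{0,\ldots,r\}$ with $r\geq1$, a
function $f:T^3\to T$ and a symbol $\acc\in T$. Extend any word
$t_0\cdots t_{L-1}$ of length $L\geq3$ by
\begin{equation}
\label{eq-rec}
t_{j+L}=f(t_j,t_{j+1},t_{j+2})\qquad(j\geq0).
\end{equation}
The word is \emph{$M$-accepted} if $\acc$ occurs in $t_0\cdots t_{L+M}$.

\begin{lemma}[Proof in Appendix~\ref{app-tables}]
\label{lem-table}
Given $s\in T^*$ with $|s|\geq3$, a number $k\geq1$ in unary, and yardsticks
of depth at most $d$ for $N,M\geq1$, one can build in polynomial time a
model-checking instance that is positive iff
\[
\exists y_1\in\{0,1\}^N\;\forall y_2\in\{0,1\}^N\cdots\;
\mathsf{Q}\,y_k\in\{0,1\}^N:\quad sy_1\cdots y_k\text{ is $M$-accepted},
\]
where the quantifiers alternate. Its machine is a flat LCM over $\Sigma$,
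and its formula is an until formula of depth at most $d$.
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm-main}]
Recurrence~\eqref{eq-rec} describes the usual computation tables. Let
$\mathcal M$ be a deterministic one-tape Turing machine that stays within
a given tape segment and idles after halting. List its successive
configurations, each preceded by a border symbol, and put one more
border symbol in front. Let $L$ be the length of the prefix that ends
with the first configuration. The rows then have length $L-1$, so
\eqref{eq-rec} holds for a function $f$ that depends only on $\mathcal M$.
We may assume that a single symbol $\acc$ signals acceptance. If
$\mathcal M$ halts within $M/L$ steps, then it accepts iff that prefix is
$M$-accepted. Below, $s$ consists of the two border symbols and the initial
configuration on an input $w$, and the blocks $y_i$ fill the rest of the
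tape.

(i) Consider an alternating machine for a problem in $\AEXP$. Let $N$ be a
sufficiently large power of $2$, exponential in a polynomial of $|w|$. The
choices in the $i$-th existential or universal phase of the machine can
be listed in a word $y_i\in\{0,1\}^N$. Add a last dummy block $y_k$ as
workspace. A fixed deterministic machine $\mathcal M$ checks, within this
space and in exponential time, that the listed choices lead to
acceptance. Take for $M$ a large enough power of $2$, again exponential.
Both $N$ and $M$ have yardsticks of depth $0$ and polynomial size, and
Lemma~\ref{lem-table} gives the reduction.

(ii) Let $\mathcal M$ be a deterministic machine with one semi-infinite
tape, running in time $F_\omega^d(g(|w|))$, that treats the symbols $0$ and
$1$ as blanks. Apply Lemma~\ref{lem-big} with $m=\max(g(|w|),|s|,7)$, and
then Lemma~\ref{lem-table} with $k=1$. The machine halts within $N$ steps,
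so $y_1$ provides enough tape. Moreover $LN\leq2N^2\leq2^N\leq M$. The
reduction is primitive recursive.

(iii) Since $F_{\omega+1}(x)=F_\omega^{x+1}(x)$, the same construction with
$d=g(|w|)+1$ handles the time bound $F_{\omega+1}(g(|w|))$. Once $g(|w|)$ is
computed, it takes time elementary in $g(|w|)+|w|$, so it is a permitted
reduction.
\end{proof}

\section{Reliable channels and linear time}
\label{sec-reliable}

Theorem~\ref{thm-undec} needs both the losses and the branching logic. In
a \emph{reliable} machine, $!w$ turns $x$ into $xw$ and $?w$ turns $wx$ into
$x$. CTL$^*$ has its usual semantics over infinite runs, with locations as
atoms. Finite runs can be accounted for by adding a sink with a
self-loop $!\epsilon$, reachable by $!\epsilon$ from every location. This
preserves flatness and makes our CTL expressible in CTL$^*$.

\begin{theorem}
\label{thm-reliable}
CTL$^*$ model checking is decidable for flat reliable FIFO machines with
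any number of channels, by reduction to Presburger arithmetic.
\end{theorem}
\begin{proof}
Let $\pi$ be an infinite path of the control graph from the initial
location. A path that leaves a cycle never returns to it. So the times at
which $\pi$ uses a rule $\delta$ form a set with at most one element, or an
arithmetic progression whose difference is the length of the cycle
through $\delta$. We describe $\pi$ by three integers for each rule: its first
time, its number of uses, and a flag for infinitely many uses.

Presburger formulas in these integers can say that $\delta$ is used at time
$t$, that the integers describe a path from the initial location, and that
$\delta$ is used exactly $j$ times before time $t$. For each channel they can
therefore define the numbers of letters read and written before time
$t$, where the initial contents count as written. They can also say that
the $i$-th letter read, or the $i$-th letter written, is a given letter.

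The path $\pi$ carries a run iff two conditions hold on every channel. At
no time have more letters been read than written, and the $i$-th letter
read, whenever it exists, equals the $i$-th letter written. This is a
Presburger condition, and the run is unique since nothing is lost.

Now translate each formula $\phi$ into a predicate $\widehat\phi(\pi,t)$. Atoms
refer to the source of the rule used at time $t$. The operators
$\mathsf X$ and $\mathsf U$ become first-order statements about times.
Finally, $\widehat{\mathsf E\phi}(\pi,t)$ says that some path $\pi'$ carries a
run, agrees with $\pi$ before time $t$, and satisfies $\widehat\phi(\pi',t)$.
\end{proof}

\begin{remark}[LTL on flat LCMs]
Whether a flat LCM has an infinite run satisfying an LTL formula $\phi$
over locations is $\NP$-complete, as a direct consequence of known
results. By the stuttering theorem of~\cite{DDS15}, $\phi$ does not
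distinguish $uv^iw$ from $uv^jw$ when $i,j\geq K\eqdef2|\phi|+5$. Guess a
path~\eqref{eq-shape} with exponents at most $K$, followed by a cycle
repeated forever, and check $\phi$ on it in polynomial time. Unfold this
path into a flat LCM in which each factor $\sigma^K$ becomes $\sigma^K\sigma^*$.
It remains to find a run that takes the last cycle forever, which is in
$\NP$ by~\cite{Sch21}. Hardness follows from that of
nontermination~\cite{Sch21}.
\qed
\end{remark}

\section{Conclusion}

Under a branching-time logic, message losses give a single cycle the
power of a lossy counter machine with nested loops. Flat machines are
thus harder to verify with losses than without them. The Thinning Lemma
shows where this power ends: each level of until contributes one
Ackermann function, and the whole fragment stays far below the
$\FF_{\omega^\omega}$ complexity of reachability in unrestricted LCMs.

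We have not determined the complexity of the decidable class of
Remark~\ref{rem-EG}, where $\mathsf{EG}$ is allowed outside the other
fixpoint operators. Another natural question is whether the simulation of
Section~\ref{sec-cycle} can be adapted to bisimilarity between flat LCMs.

\appendix

\section{Proof of Lemma~\ref{lem-table}: checking computation tables}
\label{app-tables}

We encode $\tau\in T$ by $\code(\tau)\eqdef a^\tau ba^{r-\tau}\dol$ and extend
$\code$ to words. Channel contents over $\{a,b,\dol,\hash\}$ \emph{represent}
$t\in T^*$ if erasing all letters $\hash$ leaves $\code(t)$.

Put $n_i\eqdef|s|+iN$ for $0\leq i\leq k$, $L\eqdef n_k$, and
$n_{k+1}\eqdef L+M+1$. By Lemma~\ref{lem-pattern} and the remarks that follow
it, all the tests below have probes of polynomial size and depth at most
$d$.

\topic{Well-formed contents.}
Let
\[
\mathit{WF}(m)\eqdef\test{(a^r\dol)^m}\land\test{(b\dol)^m}\land
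\neg\test{a^{rm+1}}\land\neg\test{b^{m+1}}\land\neg\test{\dol^{m+1}}.
\]
This says that there are exactly $m$ letters $\dol$, that each of the $m$
blocks they close has exactly $r$ letters $a$ and one $b$, and that no $a$ or
$b$ follows the last block. So $\mathit{WF}(m)$ holds iff the contents
represent a word of length $m$.

Suppose that this is the case, and consider a product of $m$ factors, each
of them a code or a single $\dol$. An embedding of this product must match
the letters $\dol$ in order, and all codes have the same length. Hence the
product is a subword of the contents iff each of its codes equals the
code in the same position of the contents.

\topic{The machine.}
For $1\leq i\leq k+1$, take rules
$q_{i-1}\step{!\hash}q'_i\step{!\epsilon}q_i$ and a self-loop $!ab\dol$ on
$q'_i$. The initial configuration is $(q_0,\code(s))$. Let
\[
\mathit{Ext}_i\eqdef q_i\land\mathit{WF}(n_i)\land
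\test{(a^r\dol)^{n_{i-1}}\hash}\land\test{(b\dol)^{n_{i-1}}\hash}.
\]
Suppose that $x$ represents a word $t$ of length $n_{i-1}$, and that
$(q_{i-1},x)$ reaches some $(q_i,x')$ satisfying $\mathit{Ext}_i$. Any letter
of $x'$ that precedes a $\hash$ comes from $x$. The last two tests therefore
force all letters $a$, $b$ and $\dol$ of $x$ to have survived. So $x'$
represents an extension of $t$ of length $n_i$. Every such extension can be
obtained, by iterating the self-loop and losing unwanted new letters.

\topic{The formula.}
We need three more conditions on the represented word.
\begin{itemize}
\item For $i\leq k$, $\mathit{Bits}_i$ says that all symbols after $s$ are $0$
or $1$. For each $\tau\notin\{0,1\}$ it forbids the subwords
$\dol^{|s|}\,\dol^j\,\code(\tau)\,\dol^{j'}$ with $j+j'=iN-1$.
\item $\mathit{Run}$ says that~\eqref{eq-rec} holds for $0\leq j\leq M$.
Whenever $\tau_4\neq f(\tau_1,\tau_2,\tau_3)$, it forbids the subwords
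$\dol^j\,\code(\tau_1\tau_2\tau_3)\,\dol^{L-3}\,\code(\tau_4)\,\dol^{j'}$ with
$j+j'=M$.
\item $\mathit{Acc}$ says that $\acc$ occurs. It requires a subword
$\dol^j\,\code(\acc)\,\dol^{j'}$ with $j+j'=L+M$.
\end{itemize}
Each pattern has at most two groups of exponents, as
Lemma~\ref{lem-pattern} requires. Define
$\Theta_{k+1}\eqdef\EF(\mathit{Ext}_{k+1}\land\mathit{Run}\land\mathit{Acc})$
and, for $i=k,\ldots,1$,
\[
\Theta_i\eqdef
\begin{cases}
\EF(\mathit{Ext}_i\land\mathit{Bits}_i\land\Theta_{i+1})
  &\text{if $i$ is odd,}\\
\neg\EF(\mathit{Ext}_i\land\mathit{Bits}_i\land\neg\Theta_{i+1})
  &\text{if $i$ is even.}
\end{cases}
\]
At $q_k$, with contents representing $sy_1\cdots y_k$, the formula
$\Theta_{k+1}$ holds iff this word is $M$-accepted. At $q_{i-1}$, the formula
$\Theta_i$ quantifies over $y_i\in\{0,1\}^N$, existentially or universally
according to the parity of $i$. Thus $(q_0,\code(s))\models\Theta_1$ iff the
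statement in the lemma is true. The construction makes $O(k)$ calls to
probes, so it has polynomial size.
\qed

\section{Multiple channels}
\label{app-multi}

The upper bounds of Theorem~\ref{thm-main} also hold when the number of
channels is part of the input. Order configurations channel by channel,
and let their length be the total number of messages.
Lemma~\ref{lem-width} holds with $\sim_k$ applied to each channel. In
Lemma~\ref{lem-EF}, the bound in~\eqref{eq-iter} becomes the maximum of
the bounds for the individual channels, as shown in the appendix
of~\cite{Sch21}. Lemma~\ref{lem-thin} is applied to each channel
separately, counting actions on other channels as $!\epsilon$. In
Theorem~\ref{thm-EU} this multiplies $B$ and $D$ by at most $n$, so the
parameter $t$ remains elementary in $n+k$.

\end{document}
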